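# A short direct proof of the Gardam–Woodhouse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardam and Woodhouse showed that certain one-relator groups $R_{p,q}$ have Dehn function $n^{2\log_2(2p/q)}$, by reducing to the Brady–Bridson theorem on snowflake groups. We give a short proof that does not use that theorem. An explicit subadditive function on the Klein bottle group replaces the analysis of geodesics. The upper bound is then one induction with two cases, and the lower bound is one commutator calculation.

## 1. Introduction

Fix integers $p>q\ge 1$ and put

$$R=R_{p,q}=\langle x,y,t\mid x^2=y^2,\ t^{-1}x^{2q}t=x^{2p-1}y\rangle,\qquad \alpha=\log_2(2p/q)>1 .$$

The second relation eliminates $y$, so $R$ is a one-relator group.

**Theorem** (Gardam–Woodhouse [GW]). *The Dehn function of $R$ is $\simeq n^{2\alpha}$. The group $R$ contains no Baumslag–Solitar group $BS(m,n)$ with $m\ne\pm n$, and it is neither automatic nor CAT(0).*

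As usual, $m$ and $n$ are nonzero in $BS(m,n)$.

### Previous work

The proof in [GW] identifies an index-two subgroup of $R$ with a snowflake group $G_{p,q}$ and quotes its Dehn function from Brady and Bridson [BB]. Most of the work lies in that quoted theorem, whose proof has three parts:

1. a sharp bound on the distortion of the vertex group, obtained by analysing efficient words [BB, Proposition 2.1];
2. an inductive upper bound on area [BB, Proposition 3.2];
3. a lower bound on area, from embedded diagrams in the universal cover of an aspherical complex.

To exclude Baumslag–Solitar subgroups, [GW] also uses Lyndon's asphericity theorem and a theorem of Gersten [Ge].

Brady, Bridson, Forester and Shankar [BBFS] extend the three-part scheme to a larger family. Cashen, Hoda and Woodhouse [CHW] describe the geodesics in detail when $q=1$ and $p\ge3$. Bridson and Riley [BR] sharpen the distortion estimate, starting from [BB, Proposition 2.1].

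Two recent general results apply here but do not give the exponent. Munro and Petyt [MP] show that a tubular group with a distorted element has superquadratic Dehn function. The bound of Llosa Isenrich and Weis [LW] gives $n^{2\alpha+1}$ once the distortion is known.

### What is new

The contribution is the proof. It works in $R$ itself and uses no finite-index subgroup, description of geodesics, van Kampen diagram or asphericity.

1. **Distortion.** We write down a subadditive function on the vertex group that conjugation by $t$ preserves *exactly* (Lemma 1). The sharp distortion bound follows at once. This is the main simplification.
2. **Upper bound.** We represent elements of the vertex group by straight segments. The only filling estimate needed in that group is then a count of points in a triangle (Lemma 2), and the induction handles two factors at a time.
3. **Lower bound.** A homomorphism bounds the area of a commutator from below, whichever words represent its two entries (Lemma 4). There is no diagram to construct or to prove minimal.

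The distortion bound also excludes Baumslag–Solitar subgroups directly.

I have not found the devices in (1) and (2) in earlier work on these groups. Several ingredients are borrowed:

- The short words in Lemma 5, and the idea of inducting over all words that represent elements of the vertex group, come from [BB].
- Reading words from straight segments is classical; see [OZ].
- Bounding area below by a central extension is standard; see [BMS]. Our extension is a twisted version. Bridson and Riley [BR] announce a related use of a central extension of $G_{p,q}$, for conjugator length.

We quote only the following textbook facts.

- The base group of an HNN extension embeds in it, and Britton's lemma, stated below, holds [LS, §IV.2].
- An HNN extension acts on its Bass–Serre tree. Translation length $\tau$ is invariant under conjugation and satisfies $\tau(g^k)=|k|\tau(g)$. If $\tau(g)=0$, then $g$ is conjugate into the base group [Se].
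- Up to $\simeq$, the Dehn function does not depend on the finite presentation [Br]. It is at most quadratic for automatic groups [E+, §2.3] and for CAT(0) groups [BH, §III.Γ.1].

## 2. Setup

Substituting $x=a$ and $y=ab$ gives the presentation we use:

$$R=\langle a,b,t\mid a^{-1}bab,\ \ t^{-1}c\,t\,u^{-1}\rangle,\qquad c=a^{2q},\quad u=a^{2p}b .$$

From now on, $x$ and $y$ denote coordinates.

The Klein bottle group $K=\langle a,b\mid a^{-1}bab\rangle$ acts on the plane, on the left, by

$$a(x,y)=(x+1,-y),\qquad b(x,y)=(x,y+1).$$

Write $\bar g=g(0,0)$, and let $\|\cdot\|$ be the Euclidean norm. Every element of $K$ has the form $b^ja^i$, and $\overline{b^ja^i}=(i,j)$. So $g\mapsto\bar g$ is a bijection $K\to\mathbb Z^2$. Moreover,

$$\overline{gh}-\bar g\ \text{ is either }\bar h\text{ or its mirror image in the }x\text{-axis.}\tag{1}$$

The square of every element of $K$ is a translation. The elements $c$ and $u$ are the translations by $(2q,0)$ and $(2p,1)$. Both have infinite order, so $R$ is an HNN extension of $K$.

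A *pinch* is a word $t^{-1}vt$ or $tvt^{-1}$, where $v$ is a word in $a^{\pm1},b^{\pm1}$ representing a power of $c$ or of $u$, respectively. **Britton's lemma** says that a word which involves $t^{\pm1}$ and represents an element of $K$ contains a pinch.

Let $F$ be the free group on $a,b,t$. If $w\in F$ is trivial in $R$, then $\operatorname{Area}(w)$ is the least number of conjugates of relators and their inverses whose product is $w$. The Dehn function $\delta(n)$ is the largest area of such a word of length at most $n$.

If $v,w\in F$ are equal in $R$, put $\Delta(v,w)=\operatorname{Area}(vw^{-1})$. This quantity is symmetric and satisfies the triangle inequality. It is unchanged when both arguments are multiplied on the left, or on the right, by the same element. Hence

$$\Delta(v_1v_2,w_1w_2)\le\Delta(v_1,w_1)+\Delta(v_2,w_2),\qquad \Delta(v^k,w^k)\le|k|\,\Delta(v,w).\tag{2}$$

Finally, let $\ell$ be word length in $R$ with respect to $a,b,t$. Put $\theta=1/\alpha\in(0,1)$, so that $(2p/q)^\theta=2$.

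## 3. The upper bound

For $g\in K$ with $\bar g=(x,y)$, define

$$N(g)=\frac12\left(\Big|y+\frac{x}{2p}\Big|^{\theta}+\Big|y-\frac{x}{2p}\Big|^{\theta}\right).$$

Up to a constant factor, this is $|\xi|^\theta+|\eta|^\theta$, where $(\xi,\eta)$ are the coordinates of $\bar g$ in the basis formed by $\bar u$ and its mirror image.

**Lemma 1.** *Let $g,h\in K$ and $k\in\mathbb Z$, and put $D=4p^2$.*

- (a) *$N(gh)\le N(g)+N(h)$, and $N\le1$ on $a^{\pm1}$ and $b^{\pm1}$.*
- (b) *$N(c^k)=N(u^k)$.*
- (c) *$\|\bar g\|\le D\,N(g)^\alpha$.*

*Proof.* (a) The function $s\mapsto|s|^\theta$ is subadditive, and the formula for $N$ is unchanged by $y\mapsto-y$. Now apply (1). Also $N(a^{\pm1})=(2p)^{-\theta}$ and $N(b^{\pm1})=1$.

(b) Since $\frac12=(q/2p)^\theta$, we have

$$N(u^k)=\tfrac12|2k|^\theta=|qk/p|^\theta=N(c^k).$$

(c) The larger of the two numbers $|y\pm x/(2p)|$ equals $|y|+|x|/(2p)$, which is at least $\|\bar g\|/(2p)$. It is also at most $(2N(g))^\alpha\le 2p\,N(g)^\alpha$. ∎

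Next we choose a representative for each element of $K$.

**Lemma 2.** *There is a map $\sigma$ from $K$ to the free group $F(a,b)$ such that $\sigma(g)$ represents $g$ and:*

- (a) *$\sigma(e)=e$ for $e\in\{1,a^{\pm1},b^{\pm1}\}$;*
- (b) *$\sigma(g^k)=\sigma(g)^k$ for every translation $g$ and every $k\in\mathbb Z$;*
- (c) *$\Delta\big(\sigma(g)\sigma(h),\sigma(gh)\big)\le2\,\|\bar g\|\,\|\bar h\|$ for all $g,h\in K$.*

*Proof.* The map $g\mapsto\bar g$ identifies the Cayley graph of $K$ with the unit square grid. The group $K$ permutes the unit squares simply transitively. The boundary of each square reads a conjugate of $(a^{-1}bab)^{\pm1}$.

Choose a point $P$ lying on none of the countably many lines through two points of $\mathbb Z^2$. Puncture the plane at the orbit $K\cdot P$. There is one puncture in each square, and no line through two lattice points meets a puncture.

Radial projection from the puncture in each square retracts the punctured plane $K$-equivariantly onto the grid. In this way, every path between lattice points in the punctured plane *reads* an element of $F(a,b)$. That element is unchanged by the action of $K$ and by homotopies fixing the endpoints.

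Let $\sigma(g)$ be the element read by the straight segment from $0$ to $\bar g$. Then (a) is clear. If $g$ is a translation, the segment for $g^k$ consists of $|k|$ images of the segment for $g$ under powers of $g$, traversed backwards if $k<0$. This gives (b).

For (c), consider the triangle with vertices $0,\bar g,\overline{gh}$. Its boundary reads $\sigma(g)\sigma(h)\sigma(gh)^{-1}$. If the triangle is degenerate, it lies in a line without punctures, so it reads $1$.

Otherwise its boundary is homotopic to a product of loops, one around each enclosed puncture. Each such loop reads a conjugate of $(a^{-1}bab)^{\pm1}$, so it suffices to count the enclosed punctures.

The interior of the triangle lies in the half-open parallelogram spanned by $\bar g$ and $\overline{gh}-\bar g$. By (1), this has area $S\le\|\bar g\|\|\bar h\|$. It is a fundamental domain for a sublattice of index $S$, so it contains exactly $S$ points of each translate of $\mathbb Z^2$. All punctures lie in the two translates $P+\mathbb Z^2$ and $a(P)+\mathbb Z^2$. Hence at most $2S$ are enclosed. ∎

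Put

$$M=\Delta\big(t^{-1}\sigma(c)t,\ \sigma(u)\big),\qquad C=\max(D^2,DM).$$

By Lemma 2(b) and (2), for all $k\in\mathbb Z$,

$$\Delta\big(t^{-1}\sigma(c^k)t,\ \sigma(u^k)\big)=\Delta\big(t\sigma(u^k)t^{-1},\ \sigma(c^k)\big)\le M|k|.\tag{3}$$

**Proposition 3.** *If a word $w$ of length $n$ in $a^{\pm1},b^{\pm1},t^{\pm1}$ represents $g\in K$, then*

$$N(g)\le n\qquad\text{and}\qquad\Delta(w,\sigma(g))\le Cn^{2\alpha}.$$

*In particular, taking $g=1$ gives $\delta(n)\le Cn^{2\alpha}$.*

*Proof.* We induct on $n$. If $n\le1$, then $w$ does not involve $t^{\pm1}$, and Lemmas 1(a) and 2(a) apply. For $n\ge2$, one of the following holds.

- **(I)** $w=w_1w_2$, where $w_1$ and $w_2$ are nonempty and represent elements $g_1,g_2\in K$.
- **(II)** $w=t^{-1}w't$ with $w'$ representing some $c^k$, or $w=tw't^{-1}$ with $w'$ representing some $u^k$.

Indeed, if $w$ begins with $a^{\pm1}$ or $b^{\pm1}$, then (I) holds. Otherwise, use Britton's lemma to replace pinches by powers of $u$ or $c$ until no $t^{\pm1}$ remains. At some stage the first letter of $w$ is removed together with a later letter. The prefix of $w$ ending at that later letter has the form (II). Either it is all of $w$, or (I) holds.

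In both cases we use the inequality $i^\alpha+j^\alpha\le(i+j)^\alpha$ for $i,j\ge0$.

*Case (I).* Let $w_i$ have length $n_i$. By induction $N(g_i)\le n_i$, so $N(g)\le n$ by Lemma 1(a). Lemma 1(c) gives $\|\bar g_i\|\le Dn_i^\alpha$. By induction, (2) and Lemma 2(c),

$$\Delta(w,\sigma(g))\le Cn_1^{2\alpha}+Cn_2^{2\alpha}+2D^2n_1^\alpha n_2^\alpha\le C(n_1^\alpha+n_2^\alpha)^2\le Cn^{2\alpha}.$$

*Case (II).* The word $w'$ has length $m=n-2$ and represents an element $h$ with $\{g,h\}=\{c^k,u^k\}$. By Lemma 1(b) and induction, $N(g)=N(h)\le m$. Lemma 1(c) gives $|k|\le\|\bar h\|\le Dm^\alpha$. By induction and (3),

$$\Delta(w,\sigma(g))\le Cm^{2\alpha}+MDm^\alpha\le C(m^\alpha+1)^2\le Cn^{2\alpha}.\qquad∎$$

## 4. The lower bound

The translations $u^k$ and $c^k$ commute, and they span a parallelogram of area $2qk^2$. We show that their commutator has at least this area, however they are spelled.

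**Lemma 4.** *If $v,w\in F$ represent $u^k$ and $c^k$ respectively, then*

$$\operatorname{Area}(vwv^{-1}w^{-1})\ge2qk^2.$$

*Proof.* Let $H$ be the group of permutations of $\mathbb Z^3$ generated by

$$\tilde a(x,y,z)=(x+1,-y,-z),\qquad\tilde b(x,y,z)=(x,y+1,z+x),\qquad\zeta(x,y,z)=(x,y,z+1).$$

Direct substitution gives

$$\tilde a^{-1}\tilde b\tilde a\tilde b=\zeta^{-1},\qquad\tilde a^{-1}\zeta\tilde a=\zeta^{-1},\qquad\tilde b\zeta=\zeta\tilde b,\qquad\tilde b\tilde a^2=\zeta^2\tilde a^2\tilde b .$$

Put $\tilde c=\tilde a^{2q}$ and $\tilde u=\tilde a^{2p}\tilde b$. Both commute with $\zeta$, and $\tilde u\tilde c=\zeta^{2q}\tilde c\tilde u$. Both shift the first coordinate by a nonzero constant. So $(\tilde c,\zeta)$ and $(\tilde u,\zeta)$ are bases of subgroups isomorphic to $\mathbb Z^2$, and we may form the HNN extension

$$\tilde R=\langle H,\tilde t\mid\tilde t^{-1}\tilde c\,\tilde t=\tilde u,\ \ \tilde t^{-1}\zeta\,\tilde t=\zeta\rangle .$$

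In $\tilde R$, the element $\zeta$ has infinite order, and its only conjugates are $\zeta^{\pm1}$.

Let $\phi\colon F\to\tilde R$ send $a,b,t$ to $\tilde a,\tilde b,\tilde t$. It sends the two relators of $R$ to $\zeta^{-1}$ and $1$. Therefore, for every $f\in F$ that is trivial in $R$,

$$\phi(f)=\zeta^j\quad\text{with}\quad|j|\le\operatorname{Area}(f).\tag{4}$$

Applying (4) to $u^{-k}v$ and $c^{-k}w$ gives $\phi(v)\in\tilde u^k\langle\zeta\rangle$ and $\phi(w)\in\tilde c^k\langle\zeta\rangle$. The powers of $\zeta$ cancel in the commutator, so

$$\phi(vwv^{-1}w^{-1})=\tilde u^k\tilde c^k\tilde u^{-k}\tilde c^{-k}=\zeta^{2qk^2}.$$

Applying (4) once more proves the lemma. ∎

Short spellings come from the snowflake recursion of [BB].

**Lemma 5.** *For all $m\ge1$, we have $\ell(a^m)\le(8p+12)\,m^\theta$.*

*Proof.* Let $r=2p/q$, and let $L_d$ be the maximum of $\ell(a^m)$ over integers $0\le m\le r^d$. Then $L_0=1$.

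For $d\ge1$ and such an $m$, write $m=4pk+e$ with $0\le e<4p$. Since $u^k=a^{2pk}b^k$ and $a^{-1}u^ka=a^{2pk}b^{-k}$,

$$a^m=a^e\cdot u^k\cdot a^{-1}u^ka=a^e\,(t^{-1}a^{2qk}t)\,a^{-1}(t^{-1}a^{2qk}t)\,a .$$

Here $2qk\le m/r\le r^{d-1}$, so $L_d\le2L_{d-1}+4p+5$. By induction, $L_d+4p+5\le(4p+6)2^d$.

Given $m\ge1$, take the least $d\ge0$ with $m\le r^d$. Then $2^d\le2m^\theta$, and the result follows. ∎

For $k\ge1$, let $w$ be a shortest word for $c^k=a^{2qk}$, and put $v=t^{-1}wt$. By Lemma 5, the word $vwv^{-1}w^{-1}$ has length at most $Ek^\theta$, where $E$ depends only on $p$ and $q$. By Lemma 4, its area is at least $2qk^2$.

For $n\ge E$, take $k=\lfloor(n/E)^\alpha\rfloor$. Together with Proposition 3, this gives

$$2q\,\big\lfloor(n/E)^\alpha\big\rfloor^2\ \le\ \delta(n)\ \le\ Cn^{2\alpha}.$$

Thus $\delta(n)\simeq n^{2\alpha}$.

## 5. The remaining assertions

Since $2\alpha>2$, the group $R$ is neither automatic nor CAT(0).

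Suppose that $R$ contains $BS(m,n)$ with $|m|\ne|n|$. By symmetry we may assume $|m|<|n|$. Then there are $g,h\in R$, with $g$ of infinite order, such that $h^{-1}g^mh=g^n$.

On the Bass–Serre tree we have $|m|\tau(g)=|n|\tau(g)$, so $\tau(g)=0$. After conjugating, we may assume $g\in K$. After replacing $g$ by $g^2$, we may assume that $g$ is a nontrivial translation. Then $N(g)>0$, and Proposition 3 gives

$$\ell(g^j)\ge N(g^j)=|j|^\theta N(g)\qquad(j\in\mathbb Z).\tag{5}$$

On the other hand, write $j=nk+e$ with $|k|\le|j/n|$ and $|e|<|n|$. Then $g^j=h^{-1}g^{mk}hg^e$, so

$$\ell(g^j)\le\ell(g^{mk})+2\ell(h)+|n|\,\ell(g),\qquad|mk|\le|m/n|\,|j| .$$

Since $|m/n|<1$, iteration gives $\ell(g^j)=O(\log|j|)$. This contradicts (5), and the proof of the Theorem is complete. ∎
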